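# Brill–Noether loci of surface singularities: the exact codimension of the non-generic locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a complex normal surface singularity with rational homology sphere link, Nagy and Némethi proved that the cohomology of a generic line bundle and the dominance of the Abel map are topological. We describe the non-generic bundles and prove that their codimension is also topological, with an explicit formula. We give an optimal lower bound for the codimension of every deeper Brill–Noether stratum, and we determine the closures of the strata. These results hold for every link, every characteristic and vector bundles of every rank. We also decide topologically when the Abel map is surjective in codimension one.

## 1. Results

### Setting

Let $S$ be a smooth surface over an algebraically closed field $\Bbbk$, or a two-dimensional complex manifold. Let $K$ be its canonical class. Let $Z>0$ be an effective divisor whose irreducible components $E_v$ are complete curves. We impose no condition on their genera, singularities or intersection matrix. In the analytic case we regard $Z$ as a projective scheme, by GAGA.

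Fix a rank $r\ge1$ and a multidegree $d=(d_v)$. For a cycle $l=\sum l_vE_v$ with $0\le l\le Z$, put
$$
d\cdot l=\sum d_vl_v,\qquad f(l)=-\tfrac r2\,l\cdot(l+K)+d\cdot l,\qquad \mu=-\min_{0\le l\le Z}f(l)\ge0 .
$$
By Riemann–Roch, $f(l)=\chi(F|_l)$ for every vector bundle $F$ on $Z$ of rank $r$ and multidegree $d$. Define
$$
\Sigma_k=\{F: h^1(Z,F)\ge\mu+k\}.
$$
This is a closed subset of $\operatorname{Pic}^d(Z)$ if $r=1$, and of the moduli stack of bundles in general. The empty set has codimension $\infty$, and $\min\emptyset=\infty$.

A section of a bundle on a cycle is *regular* if it does not vanish identically on any reduced component of that cycle. The image of the Abel map $c:\operatorname{ECa}^d(Z)\to\operatorname{Pic}^d(Z)$, defined on effective Cartier divisors, consists of the line bundles with a regular section.

In the notation of [NN1], one has $r=1$, $d_v=(l',E_v)$ and $f(l)=\chi(-l'+l)-\chi(-l')$.

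### Previous results

The following are known for line bundles on resolutions of complex singularities with rational homology sphere link.

* Nagy and Némethi [NN1, Theorems 4.1.1 and 5.3.1] proved that $c$ is dominant if and only if $f(l)>0$ for all $0<l\le Z$. They proved that $h^1\ge\mu$ with equality generically, so $\operatorname{codim}\Sigma_1\ge1$. They also proved $h^1\le\mu+h^1(\mathcal O_Z)$. They point out in §5.4 that the set of generic bundles is not explicit.
* In [NN2] they proved $\operatorname{codim}\operatorname{im}c=\max_l\,(h^1(\mathcal O_l)-d\cdot l)$. They also treated twists by a line bundle that has a regular section.
* Nagy [N1] computed the generic $h^1$ among line bundles with a prescribed restriction to a subcycle. In [N2] he proved that the values of $h^1$ on $\operatorname{Pic}^d(Z)$ form an interval.
* László and Nagy [LN] studied the maximal value of $h^1$ for weighted homogeneous and certain splice quotient singularities.

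For reduced nodal curves, the case of degree $g-1$ was studied by Beauville [B] and Coelho–Esteves [CE]. For stable curves with semistable multidegree, Christ [C] showed that the special locus is empty or of the expected dimension in degrees $g-2$, $g-1$ and $g$. He decided when it is empty in degree $g-1$, and proved codimension at least $2$ in all other degrees.

### New results

Fix any cycle $m$ with $0\le m\le Z$ and $f(m)=-\mu$. For $0\le l\le Z$ with $l<m$ or $l>m$, define
$$
G_l(F)=\begin{cases}F(-l)|_{m-l}&\text{if } l<m,\\ F^\vee(K+l)|_{l-m}&\text{if } l>m.\end{cases}
$$
If $r\ge2$, call every such $l$ *admissible*. If $r=1$, call $l$ *admissible* when $G_l(F)$ has nonnegative multidegree. Explicitly, this means that either

* $l<m$ and $l\cdot E_v\le d_v$ for all $E_v\le m-l$, or
* $l>m$ and $d_v\le (K+l)\cdot E_v$ for all $E_v\le l-m$.

Put
$$
\gamma=\min\{f(l)-f(m): l\text{ admissible}\}\in\mathbb Z_{\ge0}\cup\{\infty\}.
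$$
This number is computed from $r$, $d$, the multiplicities of $Z$, and the numbers $E_u\cdot E_v$ and $K\cdot E_v$.

**Theorem A.** *For all $Z$, $r$ and $d$ the following hold.*

1. *Every $F$ has $h^1(F)\ge\mu$. For every $k\ge0$, the set $\Sigma_k$ is the closure of $\{F:h^1(F)=\mu+k\}$.*
2. *$F\in\Sigma_1$ if and only if $G_l(F)$ has a regular section for some admissible $l$.*
3. $\operatorname{codim}\Sigma_1=\gamma+1$.
4. *$\operatorname{codim}\Sigma_k\ge\gamma+k$ for every $k\ge1$.*

The generic cohomology theorem of [NN1] is the case $k=0$ of (1), under the hypotheses of that paper. To my knowledge, the remaining assertions are new even under those hypotheses.

Part (1) strengthens the interval theorem of [N2]. For $r=1$, part (2) expresses the non-generic locus through images of Abel maps of subcycles. Part (3) shows that $\gamma$ is independent of $m$, and that *all* bundles have $h^1=\mu$ exactly when no admissible cycle exists. For non-generic line bundles, part (4) improves the upper bound of [NN1] to $h^1\le\mu+h^1(\mathcal O_Z)-\gamma$.

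The theorem is optimal in two respects, already for rational homology sphere links (§6). Equality occurs in (4) for every finite pair $(\gamma,k)$. Moreover $\operatorname{codim}\Sigma_2$ is not topological.

For the resolution $\widetilde X$ of any complex normal surface singularity and $Z\gg0$, Grauert–Riemenschneider vanishing gives $\operatorname{Pic}^d(\widetilde X)=\operatorname{Pic}^d(Z)$, with the same values of $h^1$. So Theorem A holds on $\operatorname{Pic}^d(\widetilde X)$, with the minima taken over all exceptional cycles $l\ge0$.

**Theorem B.** *Let $r=1$.*

1. *The Abel map is dominant if and only if $f(l)>0$ for all $0<l\le Z$.*
2. *Suppose it is dominant. Let $\delta$ be the minimum of $\max\{f(a),f(b)\}$ over the pairs $0<a<b\le Z$ satisfying*
$$
a\cdot E_v\le d_v\le(K+b)\cdot E_v\quad\text{for all }E_v\le b-a. \tag{$*$}
$$
*Then the complement of $\operatorname{im}c$ has codimension at least $\delta$. It has codimension one if and only if $\delta=1$.*

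The method also extends the results of [N1] and [NN2].

**Theorem C.** *Let $r=1$.*

1. *Let $0\le Z_1\le Z$, and let $P\ne\emptyset$ be the fibre of $\operatorname{Pic}^d(Z)\to\operatorname{Pic}(Z_1)$ over a bundle $N$. Put*
$$
\mu_N=\max_{0\le l\le Z}\big\{h^1\big(N(-l)|_{\min(Z-l,Z_1)}\big)-f(l)\big\}.
$$
*Then $h^1\ge\mu_N$ on $P$, and $\{h^1\ge\mu_N+k\}$ has codimension at least $k$ in $P$.*
2. *Suppose $\operatorname{char}\Bbbk=0$ and all $d_v\ge0$. For every line bundle $L_0$ on $Z$,*
$$
\min_{D\in\operatorname{ECa}^d(Z)}h^1(L_0(D))=\max_{0\le l\le Z}\{h^1(L_0|_l)-d\cdot l\}.
$$
*For $L_0=\mathcal O_Z$, this number is $\operatorname{codim}\operatorname{im}c$.*

Finally, Example 3 disproves a conjectural property of dominant Abel maps stated in [NN1, §3.3].

## 2. Preliminaries

### Subquotients

For $0\le a\le b\le Z$ write $F_{a,b}=F(-a)|_{b-a}$. This is zero if $a=b$. For $a\le e\le b$ there is an exact sequence
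$$
0\to F_{e,b}\to F_{a,b}\to F_{a,e}\to0.
$$
Hence $\chi(F_{a,b})=f(b)-f(a)$. Since $H^1$ is right exact on a curve, $h^1(F)\ge h^1(F_{0,b})=h^0(F_{0,b})-f(b)$. As $F_{a,b}\subset F_{0,b}$, we obtain
$$
h^1(F)\ \ge\ h^0(F_{a,b})-f(b)\ =\ h^1(F_{a,b})-f(a). \tag{2.1}
$$
In particular $h^1(F)\ge\mu$.

For a bundle $M$ on a cycle $Y$, let $M^D=\mathcal Hom(M,\omega_Y)$, where $\omega_Y=\mathcal O_Y(K+Y)$. Serre duality gives $h^i(M^D)=h^{1-i}(M)$. We have
$$
(F_{a,b})^D=F^\vee(K+b)|_{b-a}. \tag{2.2}
$$
Thus $G_l(F)$ is either $F_{l,m}$ or $(F_{m,l})^D$. In both cases, using (2.1),
$$
\chi(G_l(F))=f(m)-f(l),\qquad h^1(F)\ge\mu+h^0(G_l(F)). \tag{2.3}
$$

The next lemma is the passage to the fixed part and to the cohomological cycle, as in [NN1, §§4–5].

**Lemma 1.**

(i) *If $h^0(F_{a,b})>0$, there is $a'$ with $a\le a'<b$ such that $h^0(F_{a',b})=h^0(F_{a,b})$ and $F_{a',b}$ has a regular section.*

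(ii) *If $h^1(F_{a,b})>0$, there is $b'$ with $a<b'\le b$ such that $h^1(F_{a,b'})=h^1(F_{a,b})$ and $(F_{a,b'})^D$ has a regular section.*

*Proof.* (i) Take $a'$ maximal among the cycles between $a$ and $b$ for which the equality holds. Then $a'<b$. For $E_v\le b-a'$, the sections of $F_{a',b}$ vanishing on $E_v$ form the subspace $H^0(F_{a'+E_v,b})$. It is proper, by maximality. Finitely many proper subspaces cannot cover a vector space over $\Bbbk$.

(ii) Take $b'$ minimal. By (2.2), the sections of $(F_{a,b'})^D$ vanishing on $E_v$ form a subspace of dimension $h^1(F_{a,b'-E_v})$. This subspace is proper, by minimality. ∎

A *cut* on $E_v$ is an effective Cartier divisor of $Z$ supported at one smooth point of $Z_{\rm red}$ on $E_v$, whose equation restricts to a local parameter of $E_v$. It has degree $1$ on $E_v$ and degree $0$ on the other components. Integer combinations of cuts therefore realize every multidegree.

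### Families

Bundles of rank $r$ and multidegree $d$ on $Z$ form an algebraic stack. It is smooth, because the obstructions lie in $H^2(\mathcal End\,F)=0$.

A *chart* is a smooth morphism to this stack from a smooth irreducible variety $T$. It gives a family $(F_t)_{t\in T}$ whose Kodaira–Spencer maps $T_tT\to H^1(\mathcal End\,F_t)$ are surjective. Every bundle occurs in a chart. Closures are tested in charts, and codimension means the least codimension in a chart. For $r=1$, charts are smooth over the smooth irreducible variety $\operatorname{Pic}^d(Z)$, so these notions have their usual meaning.

Let $W\subset T$ be an irreducible subvariety. We take a *general* point $w\in W$ to be a smooth point of $W$ near which the finitely many functions $t\mapsto h^i((F_t)_{a,b})$ are constant on $W$.

The following is a form of the classical Petri map argument [ACGH, Chapter IV].

**Lemma 2.** *Let $w\in W$ be general, and let $G$ be $(F_w)_{a,b}$ or its Serre dual, where $a<b$.*

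(i) *Every section of $G$ extends to first order along every vector in $T_wW$.*

(ii) *If $G$ has a regular section, then $\operatorname{codim}W\ge h^1(G)$.*

*Proof.* Near $w$, the variety $W$ is reduced and $h^0$ is constant in the corresponding family. By Grauert's theorem [H, III.12.9], every section of $G$ extends over a neighbourhood of $w$ in $W$. This proves (i).

Let $s$ be a regular section. The obstruction to extending $s$ along a tangent vector is given by the composite
$$
T_wT\longrightarrow H^1(\mathcal End\,F_w)\longrightarrow H^1(\mathcal End\,G)\xrightarrow{\ A\mapsto As\ }H^1(G).
$$
The first map is surjective because $T$ is a chart. The second is restriction to $b-a$, followed by minus the transpose in the dual case, so it is surjective. The third is surjective because $s$ is regular, so that $\mathcal End\,G\to G$ has cokernel of finite length. By (i), the composite kills $T_wW$. This proves (ii). ∎

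## 3. Proof of Theorem A

### Part (1)

We have already seen that $h^1\ge\mu$. Let $W$ be an irreducible component of $\Sigma_k$ in a chart $T$. Choose a general point $w\in W$ lying on no other component. Put $F=F_w$ and $h=h^1(F)$.

Suppose that $h>\mu+k$. We will construct a deformation of $F$ that stays in $\Sigma_k$ but is not tangent to $W$. On a smooth curve it reduces to the classical deformation $L\mapsto L(q-p)$.

**Step 1: choice of a subquotient.** Since $h>0$, Lemma 1(ii) gives $b$ such that $h^1(F_{0,b})=h$ and $(F_{0,b})^D$ has a regular section. Then $h^0(F_{0,b})=h+f(b)\ge h-\mu>0$. Lemma 1(i) gives $a<b$ such that $M=F_{a,b}$ has a regular section $s$ and
$$
h^0(M)=h+f(b). \tag{3.1}
$$
Put $Y=b-a$. By (2.2), $M^D$ is the restriction of $(F_{0,b})^D$ to $Y$. So it too has a regular section $\tau:M\to\omega_Y$.

**Step 2: the deformation.** Let $E_v$ occur in $Y$ with multiplicity $n\ge1$. Choose a smooth point $p$ of $Z_{\rm red}$ on $E_v$ at which $s$ and $\tau$ are nonzero. Let $x,y$ generate the maximal ideal of $\mathcal O_{Z,p}$, with $x$ an equation of $E_v$.

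Trivialize $\mathcal O(-a)$ near $p$. Choose a local basis $e_1,\dots,e_r$ of $F$, and hence of $M$, and write $s=\sum\sigma_ie_i$. For a general basis,
$$
\sigma_1(p)\ne0,\qquad\tau(e_1)(p)\ne0. \tag{3.2}
$$

Let $R=\Bbbk[[t]]$. The local equations $y$ and $y+tx^{n-1}$ at the closed point $p$ define two relative effective Cartier divisors of $Z_R$. Each is finite over $R$ and has $p$ as its only closed point. Let $\mathcal F$ be the bundle on $Z_R$ that equals $F_R$ away from these divisors and has, near $p$, the basis
$$
ge_1,\ e_2,\dots,e_r,\qquad g=\frac{y}{y+tx^{n-1}}.
$$
Its special fibre is $F$. Put $\mathcal M=\mathcal F_{a,b}$.

**Step 3: the deformation stays in $W$.** On $Y$ we have $x^n=0$ near $p$. Hence $x=xg$, and also $y=(y+tx^{n-1})g$. So $\mathcal M$ contains $M'_R$, where $M'\subset M$ is the subsheaf of colength one generated at $p$ by $xe_1,ye_1,e_2,\dots,e_r$.

Over the generic point $\eta$ of $\operatorname{Spec}R$, it follows that $h^0(\mathcal M_\eta)\ge h^0(M)-1$. Inequality (2.1) remains valid after field extension. With (3.1), it gives
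$$
h^1(\mathcal F_\eta)\ge h-1\ge\mu+k.
$$

Since the chart is smooth, $\mathcal F$ is induced by a morphism $\operatorname{Spec}R\to T$ sending the closed point to $w$. Its image lies in $\Sigma_k$, and $W$ is the only component through $w$. As $R$ is reduced, the morphism factors through $W$. By Lemma 2(i), $s$ extends to a section of $\mathcal M$ modulo $t^2$.

**Step 4: contradiction.** Away from $p$, write the extension as $s+ts'$, where $s'$ is a section of $M$ on $Y\setminus\{p\}$. Near $p$ write $s'=\sum\sigma'_ie_i$. Since $g^{-1}=1+tx^{n-1}/y$, the functions
$$
\sigma_1'+\sigma_1x^{n-1}/y,\quad\sigma_2',\dots,\sigma_r'
$$
lie in $\mathcal O_{Y,p}$. Thus $\tau(s')$ is a section of $\omega_Y$ on $Y\setminus\{p\}$ with polar part
$$
-\sigma_1\tau(e_1)\,x^{n-1}/y.
$$

Let $\mathfrak m_p\subset\mathcal O_Y$ be the ideal sheaf of $p$. The element $x^{n-1}/y$ does not lie in $\mathcal O_{Y,p}$, but it multiplies $\mathfrak m_p$ into $\mathcal O_{Y,p}$. By (3.2), multiplication by $\tau(s')$ is therefore a homomorphism $\mathfrak m_p\to\omega_Y$ that does not extend to $\mathcal O_Y$.

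On the other hand, the constants surject onto $\mathcal O_Y/\mathfrak m_p$, so $H^1(\mathfrak m_p)\to H^1(\mathcal O_Y)$ is an isomorphism. By Serre duality, every homomorphism $\mathfrak m_p\to\omega_Y$ extends to $\mathcal O_Y$. This is a contradiction.

So $h^1=\mu+k$ at the general point of every component of $\Sigma_k$, which proves (1).

### Part (2)

If some $G_l(F)$ has a nonzero section, then $F\in\Sigma_1$ by (2.3).

Conversely, let $F\in\Sigma_1$. Then
$$
\mu<h^1(F)\le h^1(F_{m,Z})+h^1(F_{0,m})=h^1(F_{m,Z})+h^0(F_{0,m})+\mu.
$$
If $h^0(F_{0,m})>0$, Lemma 1(i) gives $l<m$ such that $G_l(F)$ has a regular section. Otherwise $h^1(F_{m,Z})>0$, and Lemma 1(ii) gives such an $l>m$. A line bundle with a regular section has nonnegative multidegree, so $l$ is admissible.

### Part (3)

*Lower bound.* Let $w$ be a general point of a component $W$ of $\Sigma_1$ in a chart. By (2), $G=G_l(F_w)$ has a regular section for some admissible $l$. Lemma 2(ii) and (2.3) give
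$$
\operatorname{codim}W\ge h^1(G)=h^0(G)+f(l)-f(m)\ge1+\gamma.
$$
In particular, $\Sigma_1$ is empty if $\gamma=\infty$.

*Upper bound.* Let $l$ be admissible with $f(l)-f(m)=\gamma$. We first find a bundle $F$ of rank $r$ and multidegree $d$ with $h^0(G_l(F))>0$. For an integer combination $\Delta$ of cuts, put
$$
N_\Delta=\begin{cases}\mathcal O_Z(l)(\Delta)&\text{if }l<m,\\ \mathcal O_Z(K+l)(-\Delta)&\text{if }l>m.\end{cases}
$$
Then $G_l(N_\Delta)=\mathcal O_Y(\Delta)$, where $Y=m-l$ or $Y=l-m$ respectively.

If $r=1$, choose $\Delta$ with one cut, taken with a suitable coefficient, on each component, so that $F=N_\Delta$ has multidegree $d$. Admissibility says that $\Delta|_Y$ is effective or zero. So $h^0(G_l(F))>0$.

If $r\ge2$, take $F=N_0\oplus N'\oplus\mathcal O_Z^{r-2}$, with the line bundle $N'$ chosen to make the multidegree $d$. Then $G_l(F)$ has $\mathcal O_Y$ as a direct summand.

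Now take a chart through $F$. By (2.3), $\chi(G_l(F_t))=-\gamma$. So near $F$ the cohomology of $G_l(F_t)$ is computed by a two-term complex
$$
\mathcal O_T^{\,q}\longrightarrow\mathcal O_T^{\,q+\gamma}.
$$
The locus $h^0(G_l(F_t))>0$ is the locus where this matrix has rank at most $q-1$. It is nonempty. By the determinantal bound [ACGH, Chapter II], each of its components has codimension at most $\gamma+1$. It lies in $\Sigma_1$ by (2.3). Hence $\operatorname{codim}\Sigma_1\le\gamma+1$.

### Part (4)

By (1), $\Sigma_{k+1}$ contains no component of $\Sigma_k$. So $\operatorname{codim}\Sigma_{k+1}\ge\operatorname{codim}\Sigma_k+1$, and (4) follows from (3). ∎

## 4. Proof of Theorem B

(1) The map $L\mapsto L_{E_v,Z}$ between Picard varieties has surjective differential. So Theorem A(1) applies both to a general $L$ and to each $L_{E_v,Z}$. It gives
$$
h^0(L)=f(Z)-\min_{0\le l\le Z}f(l),\qquad h^0(L_{E_v,Z})=f(Z)-\min_{E_v\le l\le Z}f(l).
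$$
The bundle $L$ has a regular section if and only if the second number is smaller than the first for every $v$. This says that $0$ is the only minimizer of $f$.

(2) Let $\Phi$ be the complement of the image, which is a constructible set. Let $L\in\Phi$ be a general point of a component $W$ of its closure in a chart.

We have $h^0(L)\ge f(Z)>0$. Lemma 1(i) gives $a<Z$ such that $h^0(L_{a,Z})=h^0(L)$ and $L_{a,Z}$ has a regular section. Here $a>0$, because $L\in\Phi$. Riemann–Roch gives
$$
h^1(L_{a,Z})=h^1(L)+f(a)>0.
$$
Apply Lemma 1(ii) to $L_{a,Z}$. We obtain $b>a$ such that $M=L_{a,b}$ satisfies
$$
h^1(M)=h^1(L)+f(a),\qquad h^0(M)=h^1(L)+f(b),
$$
and $M^D$ has a regular section. The bundle $M$ has one too, by restriction from $L_{a,Z}$. So $(a,b)$ satisfies $(*)$. Lemma 2(ii), applied to $M$ and to $M^D$, yields
$$
\operatorname{codim}W\ge\max\{f(a),f(b)\}\ge\delta\ge1.
$$

It remains to show that $\delta=1$ implies $\operatorname{codim}\Phi\le1$. Take a pair satisfying $(*)$ with $f(a)=f(b)=1$. Then $\chi(L_{a,b})=0$ for all $L\in\operatorname{Pic}^d(Z)$. The locus $\Theta=\{L:h^0(L_{a,b})>0\}$ is nonempty, since by $(*)$ it contains a bundle $\mathcal O_Z(a)(\Delta)$ as in §3. By the determinantal bound, $\operatorname{codim}\Theta\le1$.

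Dominance gives $m=0$ and $\gamma\ge1$, so $\operatorname{codim}\Sigma_1\ge2$. For $L\in\Theta\setminus\Sigma_1$,
$$
h^0(L_{a,Z})=f(Z)-1+h^1(L_{a,Z})\ge f(Z)-1+h^1(L_{a,b})\ge f(Z)=h^0(L).
$$
So every section of $L$ vanishes along $a$. Hence $\Theta\setminus\Sigma_1\subset\Phi$, and $\operatorname{codim}\Phi\le1$. ∎

## 5. Proof of Theorem C

### Part (1)

The inequality $h^1\ge\mu_N$ is (2.1) with $a=l$ and $b=l+\min(Z-l,Z_1)$.

Let $I\subset\mathcal O_Z$ be the ideal of $Z_1$. The restriction map of Picard schemes is smooth. So $P$ is smooth, and its tangent space is the image of $H^1(I)\to H^1(\mathcal O_Z)$.

Work in a chart. Let $L$ be a general point of a component $W$ of $\{h^1\ge\mu_N+k\}\subset P$, with $k\ge1$. Since $\mu_N\ge-f(Z)$, we have $h^0(L)>0$. Lemma 1(i) gives $G=L_{a,Z}$ with a regular section $s$ and with $h^1(G)=h^1(L)+f(a)$.

Multiplication by $s$ maps $I$ to $IG$ with cokernel of finite length. So the obstruction map of Lemma 2 sends the tangent space of $P$ onto the image of $H^1(IG)\to H^1(G)$. This image has dimension $h^1(G)-h^1(G/IG)$.

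The sheaf $G/IG$ surjects onto $N(-a)|_{\min(Z-a,Z_1)}$ with kernel of finite length, so the two have the same $h^1$. The obstruction map kills the tangent space of $W$. Therefore
$$
\operatorname{codim}_PW\ge h^1(L)+f(a)-h^1\big(N(-a)|_{\min(Z-a,Z_1)}\big)\ge h^1(L)-\mu_N\ge k.
$$

### Part (2)

For every $D$ and $l$, the inclusion $L_0|_l\subset L_0(D)|_l$ has colength $d\cdot l$. Hence
$$
h^1(L_0(D))\ge h^1(L_0|_l)-d\cdot l.
$$
We show that equality holds for some $l$ when $D=\sum D_i$ is a general sum of disjoint cuts. We use a differentiation argument of the kind familiar from curvilinear interpolation [CM].

If $h^1(L_0(D))=0$, take $l=0$. Otherwise, apply Lemma 1(ii) to $L_0(D)$, and call the resulting cycle $b$. Put $V=H^0((L_0|_b)^D)$, and let $V_D\subset V$ consist of the sections vanishing on $D|_b$. Then $\dim V=h^1(L_0|_b)$ and $\dim V_D=h^1(L_0(D))$, and $V_D$ contains a regular section.

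In étale coordinates with $E_v=\{x=0\}$, a cut has equation $y=u(x)=u_0+u_1x+\cdots$. Let $n$ be the multiplicity of $E_v$ in $b$. In a local trivialization, the cut imposes on $\varphi\in V$ the vanishing of the coefficients of $1,x,\dots,x^{n-1}$ in $\varphi(x,u(x))$. There are $d\cdot b$ conditions in all, and it suffices to show that they are independent.

Impose them in this order, one cut after another. Suppose that the condition on $x^j$ for $D_i$ follows from the earlier ones. Fix $D_1,\dots,D_{i-1}$ and vary the coefficients $u$ of $D_i$. Let $V(u)\subset V$ be the subspace defined by the earlier conditions. By generality, on a dense open set of coefficients $V(u)$ has constant dimension and all its elements satisfy
$$
\varphi(x,u(x))\equiv0\pmod{x^{j+1}}.
$$

Let $u\mapsto\varphi_u$ be a local section of the bundle $V(u)$. Differentiation gives
$$
\frac{\partial\varphi_u}{\partial u_e}(x,u(x))\equiv-x^e\,(\partial_y\varphi_u)(x,u(x))\pmod{x^{j+1}}.
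$$
The section $\partial\varphi_u/\partial u_e\in V$ vanishes on $D_1,\dots,D_{i-1}$. If $(\partial_y\varphi_u)(x,u(x))$ had order $o\le j$, then $e=j-o$ would give an element of $V(u)$ of order exactly $j$ along $D_i$. That is impossible.

So the right side is zero, and all derivatives of $\varphi_u$ lie in $V(u)$. The map $u\mapsto V(u)$ to the Grassmannian therefore has zero differential. In characteristic zero it is constant. The elements of $V(u)$ then vanish at the general point $(0,u_0)$ of $E_v$, and hence on $E_v$. This contradicts the existence of a regular section in $V_D\subset V(u)$, and proves the formula.

Finally, $\operatorname{ECa}^d(Z)$ is smooth because $H^1(\mathcal O_D(D))=0$. The differential of $c$ at $D$ is the coboundary map $H^0(\mathcal O_D(D))\to H^1(\mathcal O_Z)$, whose cokernel is $H^1(\mathcal O_Z(D))$. Generic smoothness gives $\operatorname{codim}\operatorname{im}c=\min_Dh^1(\mathcal O_Z(D))$. ∎

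## 6. Examples

All three examples are complex singularities with rational homology sphere links, and $r=1$.

### Example 1. Theorem A(4) is sharp for all $\gamma$ and $k$

Fix integers $q>e\ge0$. Let $Z=E_0+C_1+\dots+C_q$, where $E_0\cong\mathbb P^1$ and the $C_i$ are disjoint cuspidal curves of arithmetic genus one. Each $C_i$ meets $E_0$ transversally at one smooth point $p_i$.

To realize this configuration, take a line and $q$ general cuspidal cubics in $\mathbb P^2$ and blow up the unwanted intersections. Blow up further general points of each curve to make all self-intersections very negative. By Grauert's criterion, $Z$ contracts to a normal singularity. Its minimal good resolution is a tree of rational curves. Because the self-intersections are very negative, enlarging $Z$ changes neither the Picard group nor the values of $h^1$ below.

Let $d$ be $e-1$ on $E_0$ and $1$ on each $C_i$. Then
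$$
\operatorname{Pic}^d(Z)=\prod_i\operatorname{Pic}^1(C_i)\cong\mathbb A^q.
$$
The restriction of $L\in\operatorname{Pic}^d(Z)$ to each component has $h^1=0$. The bundle $L|_{C_i}$ has one nonzero section up to scalars, and it vanishes at $p_i$ exactly when $L|_{C_i}\cong\mathcal O(p_i)$. Let $j$ be the number of indices for which this happens.

Separating the components at the nodes identifies $H^1(L)$ with the cokernel of the evaluation map $H^0(\mathbb P^1,\mathcal O(e-1))\to\mathbb C^j$ at these $j$ points. Thus
$$
h^1(L)=\max(0,j-e).
$$
So $\mu=0$, and for $1\le k\le q-e$ the set $\Sigma_k$ is a union of coordinate subspaces of codimension $e+k$. By Theorem A(3), $\gamma=e$. Hence equality holds in A(4).

### Example 2. The codimension of $\Sigma_2$ is not topological

The elliptic graph of [NN1, Example 3.4.1] supports analytic structures with $p_g=1$ and with $p_g=2$. Take $d=0$ and $Z\gg0$. Ellipticity gives $\mu=0$.

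If $p_g=2$, then $\mathcal O_Z\in\Sigma_2$. If $p_g=1$, then $\operatorname{Pic}^0(Z)$ has dimension one, and $\Sigma_2$ is empty by Theorem A(4).

### Example 3. A surjective Abel map with a jumping fibre

The remark closing [NN1, §3.3] conjectures the following: if $c$ is dominant and its fibre over $L$ has more than the generic dimension, then $L$ is not an interior point of $\operatorname{im}c$. This is false.

Take the star-shaped graph of smooth rational curves with central curve $E_0^2=-1$ and five end curves $E_i^2=-6$. It is negative definite, since $5/6<1$. Put $Z=3E_0+E_1+\dots+E_5$. Then $(K+Z)\cdot E_v=1$ for every $v$. Let $d=(1,\dots,1)$, so that $\omega_Z\in\operatorname{Pic}^d(Z)$ and $f(E_v)=2$.

Let $L\in\operatorname{Pic}^d(Z)$ and put $\eta=\omega_Z\otimes L^{-1}$, which has multidegree zero. By (2.2),
$$
h^1(L_{E_v,Z})=h^0(\eta|_{Z-E_v}).
$$
For every $v$ we can write $Z-E_v=Q+jE_0$, where $Q$ is reduced and connected, $j\le2$ and $Q\cdot E_0\ge3$. The bundles $\eta(-Q-iE_0)|_{E_0}$ with $0\le i<j$ have negative degree. Hence $h^0(\eta|_{Z-E_v})\le h^0(\eta|_Q)\le1$. It follows that
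$$
h^0(L_{E_v,Z})\le f(Z)-2+1<f(Z)\le h^0(L)\qquad\text{for every }v.
$$
So every $L$ has a regular section, and $c$ is surjective.

The fibre over $L$ has dimension $h^0(L)-h^0(\mathcal O_Z)$ [NN1, §3.1]. A general $L$ has $h^1(L)=0$, whereas $h^1(\omega_Z)\ge1$. So the fibre dimension jumps at $\omega_Z$, which is an interior point of the image.
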